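\documentclass[twocolumn,prl]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\runin}[1]{\smallskip\noindent{\bf #1~}}
\newcommand{\GeV}{\,{\rm GeV}}

\begin{document}

\title{How Light Can an Odd Track Be?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An electrically neutral color triplet forms fractionally charged hadrons. It has been argued that such a particle could weigh as little as 7~GeV and escape notice, provided it decays inside the tracker to states whose charges are too small to be seen. Any one choice of these states can be tested, but a longer decay chain can always dilute the charge further. We derive a mass limit that is independent of the length of the chain, its branching ratios and its visible products. Conservation of charge and energy force the chain to end either in particles that are already excluded, or in particles that milliQan would have counted. Published data then require a mass above 11~GeV, and above 20~GeV if the fractional charge ends up on fermions. This excludes the proposed 7~GeV explanation of the CDF track anomaly together with its cascade extensions.
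\end{abstract}

\maketitle

\section{Introduction}

A colored particle can be produced in enormous numbers and still be missed if its tracks are not reconstructed. Meade, Papucci and Volansky~\cite{MPV} made this point with a Dirac fermion $X$ in the $({\bf 3},{\bf 1})_0$ representation of the Standard Model (SM). Its mesons have charges $\pm1/3$ and $\pm2/3$. They decay in flight, with $c\tau_X\lesssim25$~cm, through an operator $X\bar d_RY^3$, where $Y$ is a scalar of charge $1/9$. For $m_X\simeq10$~GeV no bound of the time was found to exclude the model, and for $m_X=7$~GeV it reproduced an excess of high-$p_T$ tracks reported, and later withdrawn, by CDF~\cite{CDF}. To ease the limits on relic fractional charges, Ref.~\cite{MPV} suggested that $Y$ decays in turn to particles of still smaller charge.

This freedom makes the proposal hard to rule out. Millicharge searches have improved greatly~\cite{demo,SENSEI,mQ}, but each loses sensitivity below some charge. Koren and Martin have obtained strong LHC limits on stable fractionally charged particles~\cite{KM1} and on models with two such particles~\cite{KM2}. The latter work is the closest to ours, and it points out that a colored parent enhances the signal in milliQan. Its limits apply to specified decays, with charges that are multiples of $1/6$. The running of $\alpha_s$ does give limits that are independent of the decay~\cite{KS,Bec,LN}. However, the fit of Ref.~\cite{LN} excludes the equivalent of two or more Dirac triplets, and $X$ counts as one. We know of no earlier limit on $m_X$ that survives an arbitrary cascade.

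In this note we provide one. For the class of models defined below we find
\begin{equation}\label{eq:main}
m_X>\begin{cases}11\GeV,&\text{spin 0 or 1/2},\\ 20\GeV,&\text{spin 1/2 only},\end{cases}
\end{equation}
where the spin is that of the particles which finally carry the fractional charge. The reduction of all cascades to a single inequality is exact. Its coefficients follow from published limits, leading-order QCD and an analytic treatment of the detector. No simulation is used, and we indicate at the end how the result depends on the approximations.

\section{Hiding a Fractional Charge}

A cascade can weaken a search in several ways, and a general limit has to withstand all of them at once:
\begin{itemize}
\item {\bf Small charges}. The charge is shared among many particles, each too faint to detect.
\item {\bf Heavy products}. The particles are too massive to be made in beam dumps.
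\item {\bf Mixtures}. Several species and decay modes each carry part of the charge.
\item {\bf Visible debris}. SM particles emitted along the chain change the missing energy or trigger a veto.
\end{itemize}
The first two options compete with each other, because many heavy particles cannot come from one light parent.

To make this precise, note that every hadron containing one $X$ has charge $1/3$ modulo an integer. We use $m_X$ for the mass of the decaying hadron. Consider any final state of its decay, and label the particles of non-integer charge by $i$. Conservation of charge and of energy give
\begin{equation}
\sum_i|q_i|\ge\frac13,\qquad \sum_i m_i\le m_X .
\end{equation}
Hence, for every $\rho\ge0$,
\begin{equation}\label{eq:sum}
\sum_i\big(|q_i|-\rho\,m_i\big)\ge\frac13-\rho\,m_X .
\end{equation}
This is the charge-to-mass argument familiar from the decay of extremal black holes~\cite{WGC}. It holds decay by decay and is linear, so it also holds after averaging over branching ratios.

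Our strategy is to choose $\rho$ such that no allowed light particle contributes positively to Eq.~(\ref{eq:sum}). We then show that each heavier particle yields a milliQan signal at least proportional to its contribution. The total signal is thereby bounded below by a function of $m_X$ alone.

\section{Light Colored Particles}

\subsection{A Class of Models}

We keep $X$ as in Ref.~\cite{MPV}, with $c\tau_X\le25$~cm, and allow any number of further particles and interactions, subject to the following conditions.
\begin{itemize}
\item Every other fractionally charged state in the chain either decays promptly or lives long enough to cross the experiments below. We call the long-lived ones {\em carriers}.
\item Carriers are pointlike, have spin 0 or 1/2, and interact with matter only through their electric charge.
\item Their charges satisfy $10^{-7}\le|q|\le1/6$. The upper value is the largest considered for $Y$ in Ref.~\cite{MPV}.
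\item Detectable carriers reach milliQan singly. This fails only for spectra so degenerate that they are collinear within the 6~mrad subtended by the detector.
\end{itemize}
Nothing is assumed about the SM particles emitted along the way. The lower limit on $|q|$ enters only through cosmology, and we will also give a result that does without it.

\subsection{Constraints}

We first collect the limits on a carrier of mass $m$ and charge $q$ that hold whether or not $X$ exists.

\runin{Cosmology.}
For $|q|\ge10^{-7}$, an MeV-scale carrier is in equilibrium with the electromagnetic plasma when neutrinos decouple. Nucleosynthesis and Planck data then require, at $2\sigma$, $m>8.1$~MeV for a complex scalar and $m>10.9$~MeV for a Dirac fermion (Table~II of Ref.~\cite{Sabti}). This assumes a standard history at MeV temperatures, with no compensating dark radiation or coupling to neutrinos. It does not depend on the relic abundance.

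\runin{Electron beam dump.}
The SLAC search~\cite{SLAC} gives 95\% CL limits on fermions of
\begin{equation}\label{eq:slac}
|q|<4.1\times10^{-5},\quad1.4\times10^{-4},\quad5.8\times10^{-4}
\end{equation}
at $m=1$, 10 and 100~MeV. We interpolate with power laws, whose exponents are 0.53 and 0.62.

For scalars the yield must be rescaled. Pairs come from a virtual photon of squared mass $s$, with threshold factors
\begin{equation}
F_{1/2}=(1-z)^{1/2}\Big(1+\frac z2\Big),\qquad F_0=\frac14(1-z)^{3/2},
\end{equation}
where $z=4m^2/s$. A photon spectrum $ds/s^{1+b}$ gives a yield proportional to $m^{-2b}$, and the yields tabulated in Ref.~\cite{SLAC} correspond to $b=1.05$--$1.14$. Neglecting the spin dependence of the angular acceptance, the ratio of scalar to fermion yields is
\begin{equation}\label{eq:scalar}
\frac{\int_0^1dz\,z^{b-1}F_0}{\int_0^1dz\,z^{b-1}F_{1/2}}=\frac1{4(1+b)}>\frac19 .
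\end{equation}
The signal scales as $q^4$, so we relax Eq.~(\ref{eq:slac}) by $9^{1/4}=\sqrt3$.

Both exponents are below one, so the allowed $|q|/m$ is largest at the smallest allowed mass. There $|q|<2.17\times10^{-4}$ for scalars and $|q|<1.48\times10^{-4}$ for fermions. Up to 100~MeV we therefore have $|q|\le\rho\,m$, with
\begin{equation}\label{eq:rho}
\rho=0.0268\ (0.0136)\GeV^{-1}.
\end{equation}
Here and below, numbers in parentheses apply when all carriers are fermions.

\runin{Proton beam.}
SENSEI~\cite{SENSEI} improves on earlier limits between 30 and 380~MeV, so at 100~MeV it is at least as strong as Eq.~(\ref{eq:slac}). Its signal scales as $q^4$ and depends on the total flux, not on the spectrum.

At that mass, which is close to $m_\mu$, the sources of the flux can be read off from meson decays to muons. The $\eta$, $\rho^0$ and $\omega$ are produced in similar numbers~\cite{HLP}. The Dalitz branching ratios of $\eta$ and $\omega$ add up to $4.4\times10^{-4}$, and the two-body ones of $\rho^0$ and $\omega$ to $1.2\times10^{-4}$~\cite{PDG}. Two-body decays thus supply about a fifth of the flux. We take only 5\%, to allow for differences in acceptance. Keeping this component alone at higher masses gives
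\begin{equation}
|q|<5.8\times10^{-4}\,(20/F)^{1/4},
\end{equation}
with $F$ evaluated at $\sqrt s=775$~MeV. As $m$ goes from 0.1 to 0.35~GeV, this rises from $1.8\times10^{-3}$ to $3.3\times10^{-3}$ for scalars, and from $1.23\times10^{-3}$ to $1.39\times10^{-3}$ for fermions. It stays below $\rho\,m$ throughout.

Charges large enough to be absorbed in the shielding of these two experiments are covered by Refs.~\cite{demo,mQ,DHR}. Altogether,
\begin{equation}\label{eq:light}
|q|\le\rho\,m\qquad\text{for}\quad m\le0.35\GeV .
\end{equation}

\runin{Direct production at the LHC.}
For heavier carriers we need only a weak limit,
\begin{equation}\label{eq:heavy}
|q|\le m/\mu,\qquad\mu=6\ (10.2)\GeV .
\end{equation}
Above 1 (1.7)~GeV it follows from $|q|\le1/6$. Below that mass it follows from the milliQan Run~3 search~\cite{mQ}, which excludes fermions down to $|q|=0.008$ at 1~GeV and to about 0.03 at 1.7~GeV. A scalar between 0.35 and 1~GeV that violates Eq.~(\ref{eq:heavy}) has $|q|>0.058$. Relative to $|q|=0.008$ its production is enhanced by more than 50, which outweighs the factor $F_0/F_{1/2}\ge0.12$ in $J/\psi$ decay.

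Since $\rho<1/\mu$, Eq.~(\ref{eq:heavy}) holds for all carriers, and Eq.~(\ref{eq:sum}) gives $m_X\ge\mu/3\ge2$~GeV. To go further we use $X$ itself as the source.

\subsection{Predictions}

The milliQan bar detector lies 33~m from the CMS interaction point, at $\eta=0.1$, behind 17~m of rock. It consists of 16 columns of cross section $5\times5$~cm$^2$ and length 3~m, each made of four scintillator bars~\cite{mQ,design}. A candidate must fire all four bars of one column. In ${\cal L}=124.7$~fb$^{-1}$ at 13.6~TeV, the two signal regions together contained 2 events, with 0.97 expected from background. A Poisson CL$_s$ limit on the sum is
\begin{equation}\label{eq:limit}
N<5.5\qquad(95\%\ {\rm CL}).
\end{equation}

To bound $N$ from below we may discard any events we like. We keep only carriers heavier than 0.35~GeV, from parents whose transverse mass and rapidity satisfy
\begin{equation}\label{eq:window}
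40\GeV\le m_T\le60\GeV,\qquad|y|\le0.65 .
\end{equation}
Suppose that $m_X\le11$ (20)~GeV. The transverse boost $\gamma=m_T/m_X$ is then at least $\gamma_0=3.6$ (2), which corresponds to a velocity $\beta_0=0.96$ (0.866).

\runin{Production.}
Let $y'$ be the rapidity of the other member of the pair, $\Delta=y-y'$, $c=\cosh\Delta$ and $r=m_X^2/m_T^2$. Gluon fusion gives~\cite{ESW}
\begin{equation}
\frac{d\sigma}{dy\,dy'dm_T^2}=\frac{\pi\alpha_s^2G_1G_2}{96\,m_T^4}\,
\frac{(8c-1)(c+2r-2r^2)}{(1+c)^3},
\end{equation}
where $G_j=x_jg(x_j)$, $x_{1,2}=m_T(e^{\pm y}+e^{\pm y'})/\sqrt S$ and $\sqrt S=13.6$~TeV. Dropping $2r-2r^2\ge0$ removes the dependence on $m_X$.

We keep $|y'|\le2$. Then $0.0019<x_j<0.042$, and the smaller $x_j$ is below 0.011. At the scale $m_T$ one has $\alpha_s\ge0.125$. For the gluon we use the floors $G=0.7/\sqrt x$ below $x=0.011$ and $G=0.5/\sqrt x$ above it. For comparison, standard fits~\cite{CT18} give $G\simeq7.7$ at $x=0.01$ and $G\simeq2.6$ at $x=0.04$. Since $\sqrt{x_1x_2S}=2m_T\cosh(\Delta/2)$,
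\begin{equation}\label{eq:floor}
\frac{d\sigma}{dy\,dm_T^2}\ge\frac{0.35\,\pi\alpha_s^2\sqrt S}{192\,m_T^5}\int_{y-2}^{y+2}h\,d\Delta ,
\end{equation}
with $h=c\,(8c-1)/[(1+c)^3\cosh(\Delta/2)]$.

The function $h$ exceeds 0.8 for $|\Delta|\le1.65$, 0.65 for $|\Delta|\le2$, and 0.36 for $|\Delta|\le2.65$. The integral is therefore at least 2.86 for all $|y|\le0.65$. This gives a floor that is independent of $y$, and whose integral over $m_T$ is
\begin{equation}
\sigma_0=9.9\ {\rm nb}
\end{equation}
per unit rapidity, for each of $X$ and $\bar X$.

\runin{Decay.}
The parent has spin 1/2 and is unpolarized. However complicated the cascade, the inclusive distribution of each carrier is therefore isotropic in the parent's rest frame. Let $(E^*,\vec p^{\,*})$ be the carrier's four-momentum there, and let the $x$ axis point along the parent's transverse momentum. We keep the half with $p_x^*\ge0$. In the frame where the parent has $y=0$ and velocity $\beta$,
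\begin{equation}\label{eq:boost}
E\ge\gamma E^*,\qquad p_x\ge\beta\gamma E^*,\qquad|p_z|\le E^* .
\end{equation}
It follows that the carrier has transverse mass at least $\gamma m$. Its rapidity differs from the parent's by at most $\tanh^{-1}(1/\gamma)<0.55$.

At fixed $m_T$, the distribution of this difference does not depend on $y$. Convolving it with the floor~(\ref{eq:floor}) gives at least $\sigma_0/2$ per unit carrier rapidity $y_c$, for $|y_c|\le0.1$. Finally, $dy_c/d\eta$ equals the carrier's velocity, and $d\eta\,d\phi\ge d\Omega$. For each carrier in the final state we obtain
\begin{equation}\label{eq:flux}
\frac{dN}{d\Omega}\ge 2{\cal L}\,\frac{\sigma_0}{2}\,\frac{\beta_0}{2\pi}.
\end{equation}

We also require the parent to decay at a proper time $ct\le10$~cm. This has probability
\begin{equation}
f\ge1-e^{-0.4}>0.329 .
\end{equation}
For $m_X\ge5$~GeV the decay then occurs within 1.2~m of the beam, before the calorimeter. For lighter $X$ we tighten the cut in proportion to $m_X$, which costs at most a factor $m_X/5$~GeV.

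\runin{Propagation.}
We allow $7500$~g/cm$^2$ and 400 radiation lengths for CMS~\cite{CMS} and the rock together. At $2.4\,q^2$~MeV\,cm$^2$/g the energy loss is $18\,q^2$~GeV. By Eq.~(\ref{eq:heavy}) and $|q|\le1/6$, the carrier's Lorentz factor drops by at most 0.5 (0.3). It remains above 3.1 (1.7), so every selected carrier arrives, and does so well within the 20~ns coincidence window.

The projected multiple scattering angle is $\theta_0\simeq0.3\GeV\,|q|/(vp)$~\cite{PDG}, where $v$ is the carrier's velocity. Using the final momentum along the whole path gives
\begin{equation}
\theta_0\le18\ (26.5)\ {\rm mrad}.
\end{equation}

Four effects tilt the mean direction relative to a column.
\begin{itemize}
\item The array is misaligned by 3.5~mrad~\cite{mQ}.
\item The outermost columns are 3.2~mrad off axis.
\item The decay is displaced. The carrier's momentum perpendicular to the parent is at most $E^*$, so by Eq.~(\ref{eq:boost}) the sine of their opening angle is at most $1/(\beta\gamma)$. The impact parameter is then at most $ct\,(\gamma^2\cosh^2y-1)^{1/2}/(\beta\gamma)<1.29\,ct$, which subtends 3.9~mrad.
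\item The solenoid bends the track. By conservation of canonical angular momentum, the residual angle at $R=33$~m is $|q|e\Phi/(2\pi Rp)$, where $\Phi$ is the net magnetic flux inside that radius. We take $\Phi=30$~Wb, while the coil without its return yoke would give about 24~Wb. With $p/|q|\ge14$~GeV the angle is at most 3.1~mrad.
\end{itemize}
Adding these linearly, the total tilt is $\bar\theta\le14$~mrad.

\runin{Pointing.}
A track with projected angles $\theta_x,\theta_y$ sees a fraction $\prod_j(1-|\theta_j|/\theta_a)_+$ of a column's area, where $\theta_a=5\,{\rm cm}/3\,{\rm m}=16.7$~mrad. Let $a$ be its average over the Gaussian scattering distribution.

For $\theta_0\le8$~mrad we use $a\ge\prod_j(1-\langle|\theta_j|\rangle/\theta_a)$. One component of the tilt is at most 14~mrad and the other at most 9.9~mrad. The corresponding values of $\langle|\theta_j|\rangle$ are at most 14.26 and 10.74~mrad, so $a>0.051$.

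For larger $\theta_0$, we regard each triangular factor as $\theta_a$ times a probability density of variance $\theta_a^2/6$. Jensen's inequality gives
\begin{equation}
a\ge\frac{\theta_a^2}{2\pi\theta_0^2}\exp\Big(-\frac{\bar\theta^2+\theta_a^2/3}{2\theta_0^2}\Big).
\end{equation}
The right side has a single maximum in $\theta_0$. For $\bar\theta=14$~mrad it equals 0.072 at $\theta_0=8$~mrad and 0.051 at 26.5~mrad. Thus $a\ge0.05$ for every selected carrier.

\runin{Detection.}
A carrier that crosses a column fires each bar with probability $P=1-e^{-q^2/q_0^2}$. It is selected with probability $\epsilon_0P^4$, where $\epsilon_0$ accounts for the remaining cuts. We fix both constants from the signal cut flow in Table~I of Ref.~\cite{mQ}.

Three aligned hits suffice for the trigger. The ratio $w$ of selected to triggered signal events therefore obeys
\begin{equation}\label{eq:w}
w\le\frac{\epsilon_0P^4}{P^4+4P^3(1-P)}=\frac{\epsilon_0P}{4-3P}.
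\end{equation}
This implies $\epsilon_0\ge w$ and $P\ge4w/(1+3w)$. The published values are $w=0.23$, 0.21 and 0.19 at $|q|=0.008$, 0.03 and 0.2. The first gives $q_0<0.0091$. We adopt the weaker values
\begin{equation}
\epsilon_0=0.18,\qquad q_0=0.01 .
\end{equation}
The remaining benchmark, $w=0.027$ at $|q|=0.004$, provides a check. There Eq.~(\ref{eq:w}) requires $\epsilon_0P^4>9.7\times10^{-5}$, while our values give $8.6\times10^{-5}$.

We now multiply Eq.~(\ref{eq:flux}) by the solid angle $0.04/33^2$ and by $f\,a\,\epsilon_0P^4$. For $m_X\ge5$~GeV the result is
\begin{equation}\label{eq:N}
N\ge21.3\,\beta_0\,\Big\langle\sum_{m_i>0.35\GeV}P(q_i)^4\Big\rangle ,
\end{equation}
where the average is over decay modes.

\runin{The mass limit.}
It remains to compare Eq.~(\ref{eq:N}) with Eq.~(\ref{eq:sum}). We claim that every allowed carrier heavier than 0.35~GeV satisfies
\begin{equation}\label{eq:kappa}
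P(q)^4\ge\kappa\,(|q|-\rho\,m),\qquad\kappa=7.1\ (6).
\end{equation}
The function $P^4/|q|$ has a single maximum, and equals 6.2 at $|q|=0.008$ and 6.0 at $|q|=1/6$. Hence $P^4\ge6|q|$ between these values.

For general spin, the right side of Eq.~(\ref{eq:kappa}) is positive only if $|q|>0.0093$. Eq.~(\ref{eq:heavy}) gives $|q|-\rho\,m\le(1-\rho\mu)|q|<0.84|q|$, and the claim follows. For fermions we must also check the interval $0.00476<|q|<0.008$. There $P^4/(|q|-0.00476)$ has its minimum, 6.2, near $|q|=0.0056$. This establishes Eq.~(\ref{eq:kappa}).

By Eq.~(\ref{eq:light}), removing the light carriers from the left side of Eq.~(\ref{eq:sum}) cannot decrease it. Summing Eq.~(\ref{eq:kappa}) over the heavy ones, we arrive at
\begin{equation}\label{eq:final}
N\ge C\Big(\frac13-\rho\,m_X\Big),\qquad C=145\ (110).
\end{equation}
All reference to the cascade has disappeared.

For general spin and $5\le m_X\le11$~GeV, Eq.~(\ref{eq:final}) gives $N\ge5.58$. For $2\le m_X\le5$~GeV it gives $N>11$, after including the factor $m_X/5$~GeV. Masses below 2~GeV were excluded above. For fermionic carriers and $11\le m_X\le20$~GeV it gives $N>6.7$. Each case contradicts Eq.~(\ref{eq:limit}), and Eq.~(\ref{eq:main}) follows. We have used each experimental input at its quoted confidence level, and do not assign a joint one.

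\runin{The CDF anomaly.}
For the best-fit point of Ref.~\cite{MPV}, with $m_X=7$~GeV and three scalars of mass 1~GeV, Eq.~(\ref{eq:N}) predicts more than 60 events from the window~(\ref{eq:window}) alone. Letting $Y$ decay does not rescue it, since Eq.~(\ref{eq:final}) leaves more than 20 events for every allowed cascade.

A statement of this kind also follows from laboratory data alone. Suppose we drop the cosmological limit and the lower limit on $|q|$, and let $n$ be the mean number of carriers lighter than 11~MeV per decay. By Eqs.~(\ref{eq:slac}) and~(\ref{eq:scalar}), each has $|q|-\rho\,m\le7.1\times10^{-5}$. Below the masses covered at SLAC, reactor limits are stronger still~\cite{TEXONO}. For $5\le m_X\le11$~GeV, Eq.~(\ref{eq:final}) becomes
\begin{equation}
N\ge145\Big(\frac13-\rho\,m_X-7.1\times10^{-5}\,n\Big).
\end{equation}
Whatever the history of the Universe, a 7~GeV $X$ would have to decay to more than 1500 particles.

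\runin{Accuracy and outlook.}
Eq.~(\ref{eq:N}) omits most of the phase space and the positive higher-order QCD corrections, and it takes the worst case for each detector effect. Even if it were too large by a factor of two, the limits would be 9.6 (17)~GeV. The least certain input is the rescaling to scalars in Eq.~(\ref{eq:scalar}). A further factor of two there would lower 11~GeV to about 9~GeV, and would leave the fermion limit unchanged.

There is also little room to do better with the same inputs. A decay at threshold into about 1540 scalars of 8.1~MeV, or 2260 fermions of 10.9~MeV, respects the limits on carriers used here and is invisible to milliQan. No refinement of $N$ can therefore raise Eq.~(\ref{eq:main}) beyond $1/(3\rho)\simeq12.5$ (24.6)~GeV. We do not claim that such models survive other searches, and for a specified decay, missing energy can give far stronger limits~\cite{KM2}.

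Progress on the general case depends mainly on millicharge searches near 10~MeV, since the attainable limit on $m_X$ is inversely proportional to their reach in charge. Two possibilities lie outside our analysis: carriers with $|q|>1/6$, and intermediate states that decay on the way to milliQan. The first is a natural target for the dedicated searches for odd tracks advocated in Ref.~\cite{MPV}, and the second for a milliQan analysis without the pointing requirement.

\begin{thebibliography}{99}
\bibitem{MPV} P.~Meade, M.~Papucci and T.~Volansky, Phys.\ Rev.\ Lett.\ {\bf 109}, 031801 (2012), arXiv:1103.3016.
\bibitem{CDF} T.~Aaltonen {\it et al.} (CDF), Phys.\ Rev.\ D {\bf 79}, 112005 (2009); Erratum, {\bf 82}, 119903 (2010).
\bibitem{demo} A.~Ball {\it et al.}, Phys.\ Rev.\ D {\bf 102}, 032002 (2020), arXiv:2005.06518.
\bibitem{SENSEI} L.~Barak {\it et al.} (SENSEI), Phys.\ Rev.\ Lett.\ {\bf 133}, 071801 (2024), arXiv:2305.04964.
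\bibitem{mQ} S.~Alcott {\it et al.} (milliQan), arXiv:2506.02251.
\bibitem{KM1} S.~Koren and A.~Martin, arXiv:2406.17850.
\bibitem{KM2} S.~Koren and A.~Martin, arXiv:2507.16900.
\bibitem{KS} D.~E.~Kaplan and M.~D.~Schwartz, Phys.\ Rev.\ Lett.\ {\bf 101}, 022002 (2008), arXiv:0804.2477.
\bibitem{Bec} D.~Becciolini {\it et al.}, Phys.\ Rev.\ D {\bf 91}, 015010 (2015), arXiv:1403.7411.
\bibitem{LN} J.~Llorente and B.~P.~Nachman, arXiv:1807.00894.
\bibitem{WGC} N.~Arkani-Hamed, L.~Motl, A.~Nicolis and C.~Vafa, JHEP {\bf 06}, 060 (2007), hep-th/0601001.
\bibitem{Sabti} N.~Sabti, J.~Alvey, M.~Escudero, M.~Fairbairn and D.~Blas, arXiv:1910.01649.
\bibitem{SLAC} A.~A.~Prinz {\it et al.}, Phys.\ Rev.\ Lett.\ {\bf 81}, 1175 (1998), hep-ex/9804008.
\bibitem{HLP} R.~Harnik, Z.~Liu and O.~Palamara, JHEP {\bf 07}, 170 (2019), arXiv:1902.03246.
\bibitem{PDG} S.~Navas {\it et al.} (Particle Data Group), Phys.\ Rev.\ D {\bf 110}, 030001 (2024).
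\bibitem{DHR} S.~Davidson, S.~Hannestad and G.~Raffelt, JHEP {\bf 05}, 003 (2000), hep-ph/0001179.
\bibitem{design} A.~Ball {\it et al.} (milliQan), Phys.\ Rev.\ D {\bf 104}, 032002 (2021), arXiv:2104.07151.
\bibitem{ESW} R.~K.~Ellis, W.~J.~Stirling and B.~R.~Webber, {\it QCD and Collider Physics} (Cambridge University Press, 1996), Ch.~10.
\bibitem{CT18} T.-J.~Hou {\it et al.}, Phys.\ Rev.\ D {\bf 103}, 014013 (2021), arXiv:1912.10053.
\bibitem{CMS} S.~Chatrchyan {\it et al.} (CMS), JINST {\bf 3}, S08004 (2008).
\bibitem{TEXONO} L.~Singh {\it et al.} (TEXONO), Phys.\ Rev.\ D {\bf 99}, 032009 (2019).
\end{thebibliography}

\end{document}
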